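# The product integral of an arbitrary finite-state process, and the Aalen–Johansen estimator without hazard or moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overgaard proved that products of transition matrices of a non-Markov multi-state process converge under refinement of the partition, assuming bounded variation and upper continuity. We prove that they converge, on every row of positive initial probability, for every càdlàg process with finitely many states. Under independent right censoring, again with no further assumption on the process, the Aalen–Johansen estimator of the occupation probabilities is uniformly strongly consistent, satisfies a distribution-free root-$n$ bound, and is asymptotically normal. Under Overgaard's weaker censoring assumption, uniform strong consistency needs only a finite mean number of transitions, and this condition cannot be dropped.

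## 1. Setting and results

### 1.1 Notation

Let $U=(U_t)_{t\ge0}$ be a càdlàg process with values in $[d]=\{1,\dots,d\}$. Let $p(t)$ be the law of $U_t$, written as a row vector. Write $e_j$ for the unit row vectors, $\|\cdot\|$ for the $\ell^1$ norm and $|\cdot|_2$ for the Euclidean norm. Multiplication on the right by a stochastic matrix does not increase $\|\cdot\|$.

For $j\ne k$, let $F_{jk}(B)\in[0,\infty]$ be the expected number of $j\to k$ transitions at times in $B$. Put
$$\Lambda_{jk}(du)=F_{jk}(du)/p_j(u-).$$
Diagonal entries of hazard matrices are always chosen so that rows sum to zero.

To allow intervals of all four types, as in [O], call a time $t$ or a symbol $t-$ a *cut*. Cuts are ordered by $s<t-<t$ for $s<t$. Intervals correspond to pairs of cuts; for example, $[s,t]$ corresponds to $s-$ and $t$. For cuts $a<b$ let
$$P_{jk}(a,b)=\mathbb P(U_b=k\mid U_a=j),$$
with row $j$ equal to $e_j$ if $p_j(a)=0$. For a partition $\pi$ given by cuts $a=c_0<\dots<c_m=b$, write $|\pi|$ for its mesh and
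$$P^\pi=P(c_0,c_1)\cdots P(c_{m-1},c_m).$$

The data come from $n$ i.i.d. individuals. Each supplies left-continuous at-risk indicators $y_j(u)\in\{0,1\}$ and locally finite counting measures $N^c_{jk}$ of observed transitions, with $\sum_{k\ne j}N^c_{jk}(\{u\})\le y_j(u)$. This includes the filtering scheme of [O]. With $Y_j=\sum_{i=1}^n y_{i,j}$, define
$$\Lambda^c_{jk}(du)=\frac{\mathbb E N^c_{jk}(du)}{\mathbb E y_j(u)},\qquad \hat\Lambda_{jk}(du)=\frac{\sum_i N^c_{i,jk}(du)}{Y_j(u)}.$$
The Aalen–Johansen estimators [AJ] are $\hat P(s,t)=\prod_{(s,t]}(I+d\hat\Lambda)$ and $\hat p(t)=\hat p(0)\hat P(0,t)$.

### 1.2 Previous results

The study of $\hat p$ for non-Markov processes goes back to Datta and Satten [DS] and Glidden [G].

* **Overgaard [O]** assumes that the interval function $P-I$ has bounded variation and is upper continuous at $\emptyset$. He proves that $\Lambda$ is its strict additive transform. It follows that $P^\pi\to\prod(I+d\Lambda)$ over refinements and that
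$$p(t)=p(0)\prod_{(0,t]}(I+d\Lambda).\tag{1}$$
He deduces weak consistency of $\hat p$ when $\Lambda^c=\Lambda$, the observed counts have second moments, and the at-risk probabilities are bounded below where transitions occur.
* **Nießl et al. [N]** prove weak consistency when the intensities have an integrable deterministic bound.
* **Bladt and Furrer [BF]** show that (1) needs only finiteness of $\Lambda$. They prove strong consistency, under moments of order $1+\delta$, for an estimator and a target whose denominators are truncated from below.
* **Mao [M]** proves weak consistency and asymptotic linearity under independent, continuously distributed right censoring, assuming only that $\Lambda$ is finite.

All four works require finite $\Lambda$. This already fails on $[0,1]$ for a single transition at a uniformly distributed time.

Convergence of $P^\pi$ is also the problem of the (local) *Markov transform*, raised by Boubel and Juillet [BJ], who treated quantile processes. Ley [L] treats Gaussian processes, shows that uniqueness can fail for them, and records general existence as open.

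### 1.3 New results

**Theorem 1.** *Let $U$ be any càdlàg process with values in $[d]$. For all cuts $a<b$ and every $j$ with $p_j(a)>0$, the limit*
$$e_j\Pi(a,b):=\lim_{|\pi|\to0}e_jP^\pi$$
*exists. In particular it exists over refinements. Give $\Pi(a,b)$ the row $e_j$ when $p_j(a)=0$, and put $\Pi(t,t)=I$. Then for $s\le u\le t$,*
$$p(t)=p(s)\Pi(s,t),\qquad e_j\Pi(s,t)=e_j\Pi(s,u)\Pi(u,t)\quad\text{if }p_j(s)>0 .$$

Thus every finite-state càdlàg process has a unique local Markov transform, even if the expected number of transitions is infinite on every interval. The proof characterizes $\Pi$ by a weak backward equation, (3) below.

**Theorem 2.** *Let $J=[0,\tau]$ or $J=[0,\infty)$, and assume $F_{jk}(J)<\infty$ for all $j\ne k$.*

*(a) Let $B_1,\dots,B_d\subseteq J$ be Borel sets with $\Lambda_{jk}(B_j)<\infty$ for $k\neq j$. Let $\Lambda^B$ be obtained by restricting row $j$ of $\Lambda$ to $B_j$. For $s\le t$ in $J$,*
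$$\sum_jp_j(s)\Big\|e_j\Pi(s,t)-e_j\prod_{(s,t]}(I+d\Lambda^B)\Big\|\le2\sum_{j\ne k}F_{jk}\big((s,t]\setminus B_j\big).$$
*For $B_j=\{u:p_j(u-)\ge\varepsilon\}$ the bound tends to $0$ with $\varepsilon$. If $\Lambda$ is finite, then $\Pi(s,t)=\prod_{(s,t]}(I+d\Lambda)$ on rows with $p_j(s)>0$.*

*(b) Suppose $\Lambda^c=\Lambda$ as measures on $J$. If $s\in J$ and $p_j(s)>0$, then*
$$\sup_{t\in J,\ t\ge s}\|e_j\hat P(s,t)-e_j\Pi(s,t)\|\to0\quad\text{a.s.}$$
*If $\hat p(0)\to p(0)$ a.s., then $\sup_{t\in J}\|\hat p(t)-p(t)\|\to0$ a.s.*

For the last theorem, let $C\in[0,\infty]$ be independent of $U$, and let $U$ be observed on $[0,C]$. Thus $y_j(u)=1\{U_{u-}=j,\ C\ge u\}$, and $\hat p(0)$ is the empirical law of $U_0$. Put
$$S(t)=\mathbb P(C\ge t),\qquad m(t)=\#\{i:C_i\ge t\}.$$

**Theorem 3.** *Let $U$ be any càdlàg process with values in $[d]$, and let $S(\tau)>0$.*

*(a) For every $n$ and $t$, on the event $m(t)\ge1$,*
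$$\mathbb E\big[\|\hat p(t)-p(t)\|^2\,\big|\,C_1,\dots,C_n\big]\le 12\,d/m(t).$$

*(b) Almost surely, $\sup_{t\le\tau}\|\hat p(t)-p(t)\|\to0$, and $e_j\hat P(s,\tau)\to e_j\Pi(s,\tau)$ whenever $s\le\tau$ and $p_j(s)>0$.*

*(c) Put $T=C\wedge\tau$ and $\zeta(u)=e_{U_u}\Pi(u,\tau)-p(\tau)$. Let $\lambda$ be the measure on $[0,\tau)$ with $\lambda([0,u))=1/S(u)-1$. The vector*
$$\phi=\frac{\zeta(T)}{S(T)}-\int_{[0,T)}\zeta(u)\,\lambda(du)\tag{2}$$
*is bounded and centred, and*
$$\sqrt n\,\big(\hat p(\tau)-p(\tau)\big)=n^{-1/2}\sum_{i=1}^n\phi_i+o_{\mathbb P}(1).$$
*In particular $\hat p(\tau)$ is asymptotically normal.*

Under the assumptions of [M], (2) is the influence function found there.

Section 7 shows the limits of these statements. Convergence on unoccupied rows, and the additive statement of [O], can both fail even when $\Lambda$ is finite. Theorem 1 fails for countably many states. Theorem 2(b) fails without the first moment.

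We use standard martingale theory, the Hewitt–Savage law, and two further facts.

* **Ranga Rao's law of large numbers [R].** Sample means of i.i.d. càdlàg processes on $[0,\tau]$ with integrable supremum norm converge uniformly to their expectation, a.s.
* **The backward equation [GJ].** Let $\Gamma$ be a finite hazard matrix with $\Gamma_{jj}(\{u\})\ge-1$. Then $P^\Gamma(u,t)=\prod_{(u,t]}(I+d\Gamma)$ is stochastic, and $P^\Gamma(u,t)=I+\int_{(u,t]}\Gamma(dr)P^\Gamma(r,t)$.

## 2. Preliminaries

### 2.1 Null states are never visited

**Lemma 4.** *Let $y$ be a $\{0,1\}$-valued process with right-continuous paths, or with left-continuous paths. Almost surely, $y(u)=0$ for all $u$ with $\mathbb Ey(u)=0$. In particular, a.s., $p_{U_u}(u)>0$ and $p_{U_{u-}}(u-)>0$ for all $u$.*

*Proof.* Take the right-continuous case. The set $Z=\{u:\mathbb Ey(u)=0\}$ has only countably many points isolated from the right. Add a countable dense subset of $Z$ to these points. Almost surely $y$ vanishes on the resulting countable set, and hence on $Z$ by right continuity. The other case is symmetric. ∎

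### 2.2 Barriers

Sonin [S] proved that a bounded martingale with boundedly many values at each time crosses a suitable deterministic moving barrier an integrable number of times. We need a bound that is uniform over martingales, and we prove it directly.

**Lemma 5.** *For each integer $k\ge0$ and each $\ell>0$ there is $K_k(\ell)<\infty$ with the following property. Let $(M_i)_{a\le i\le b}$ be a martingale, with $M_i$ taking values in a finite deterministic set $V_i$. Let $A$ be an open interval of length $\ell$ with $|V_i\cap A|\le k$ for all $i$. Then there are numbers $\beta_i\in A$ such that*
$$\sum_{a<i\le b}\mathbb P\big(1\{M_i>\beta_i\}\ne1\{M_{i-1}>\beta_{i-1}\}\big)\le K_k(\ell)\,\mathbb E(M_b-M_a)^2 .$$

*Proof.* The quantity $\mathcal E(i,i')=\mathbb E(M_{i'}-M_i)^2$ is additive over adjacent index intervals. We use induction on $k$.

If $k=0$, take $\beta_i$ constant. A crossing requires a jump of size at least $\ell$, so $K_0(\ell)=\ell^{-2}$ works.

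Let $k\ge1$ and $\delta=\ell/(3k+3)$. We divide the indices into epochs, the first starting at $a$. Suppose an epoch starts at $\sigma$. The set $A\setminus V_\sigma$ contains an open interval of length $3\delta$. Its open middle third $A'$ has distance at least $\delta$ from $V_\sigma\cup A^c$. Start the next epoch at the first $\sigma'>\sigma$ with $|V_{\sigma'}\cap A'|=k$. If there is none, put $\sigma'=b+1$ and stop.

For $\sigma\le i<\sigma'$ we have $|V_i\cap A'|\le k-1$. By induction there are $\beta_i\in A'$ for which the steps inside this epoch contribute at most $K_{k-1}(\delta)\,\mathcal E(\sigma,\sigma'-1)$.

Suppose $\sigma'\le b$ and a crossing occurs at the step into $\sigma'$. There are two cases.

* If $M_{\sigma'}\in A$, then $M_{\sigma'}\in A'$, because $A'$ contains all $k$ points of $V_{\sigma'}\cap A$. Hence $|M_{\sigma'}-M_\sigma|\ge\delta$.
* If $M_{\sigma'}\notin A$, it lies on the same side of $\beta_{\sigma'}$ and $\beta_{\sigma'-1}$. The step therefore crosses $\beta_{\sigma'-1}\in A'$, and $|M_{\sigma'}-M_{\sigma'-1}|\ge\delta$.

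By Chebyshev's inequality this step contributes at most $2\delta^{-2}\mathcal E(\sigma,\sigma')$. So $K_k(\ell)=K_{k-1}(\delta)+2\delta^{-2}$ works. ∎

Functions on $[d]$ are regarded as column vectors.

**Corollary 6.** *Let $\xi_0,\dots,\xi_m$ be a Markov chain on $[d]$ with transition matrices $Q_1,\dots,Q_m$. Let $f:[d]\to[0,1]$ and $g_i=Q_{i+1}\cdots Q_mf$. For every integer $L\ge1$ there are $h_i:[d]\to\{0,1/L,\dots,1\}$ with $|h_i-g_i|\le1/L$ and*
$$\sum_i\mathbb E|h_i(\xi_i)-h_{i-1}(\xi_{i-1})|\le K_d(1/L).$$

*Proof.* Apply Lemma 5 to the martingale $g_i(\xi_i)$ and each interval $((l-1)/L,l/L)$, obtaining barriers $\beta^l_i$. Put $h_i=L^{-1}\sum_{l=1}^L1\{g_i>\beta_i^l\}$. ∎

### 2.3 Tests and regular processes

Fix $\tau>0$. A *test* is a process $H_u=h_u(U_u)$, $0\le u\le\tau$, such that

* $h:[0,\tau]\times[d]\to\mathbb R$ is deterministic, Borel and has finite range;
* the paths of $H$ are a.s. càdlàg, with an integrable number of jumps.

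Any function of finitely many tests is a test. Also $H_{u-}$ is a function of $U_{u-}$, since $H_{u-}=\limsup_{r\uparrow u}h_r(U_{u-})$. We write $\operatorname{Var}(H;A)=\int_A|dH|$.

A process $G_u=g_u(U_u)$ is *regular* if $g$ is a uniform limit of functions $h$ defining tests. Such a process is bounded and a.s. càdlàg. Following a path with $U_u=j$ shows that $g_\cdot(j)$ is right-continuous at every $u$ with $p_j(u)>0$.

Fix a countable dense set $\mathcal D\subset[0,\tau]$ containing $0$ and $\tau$.

**Lemma 7.** *Let $\tilde g:\mathcal D\times[d]\to[0,1]$. Suppose that for each $L$ there is $\tilde h:\mathcal D\times[d]\to\{0,1/L,\dots,1\}$ with $|\tilde h-\tilde g|\le1/L$ and*
$$\sup_{r_0<\dots<r_q\text{ in }\mathcal D}\ \sum_l\mathbb E|\tilde h_{r_l}(U_{r_l})-\tilde h_{r_{l-1}}(U_{r_{l-1}})|<\infty .$$
*Put $g_u(j)=\limsup_{\mathcal D\ni r\downarrow u}\tilde g_r(j)$ for $u<\tau$, where $r>u$, and put $g_\tau=\tilde g_\tau$. Then $G_u=g_u(U_u)$ is regular, and a.s. $\tilde g_r(U_r)\to G_u$ as $\mathcal D\ni r\downarrow u$, for every $u<\tau$.*

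We call $G$ the *regularization* of $\tilde g$.

*Proof.* Define $h$ from $\tilde h$ in the same way. It is Borel, has finite range, and satisfies $|h-g|\le1/L$. By monotone convergence, the variation of $r\mapsto\tilde h_r(U_r)$ along $\mathcal D$ is integrable. When this variation is finite, $h_u(U_u)$ is the right limit of that path for each $u<\tau$. Hence $h(U)$ is a test. Finally, $\tilde g_r(U_r)$ has right limits along $\mathcal D$ because it is a uniform limit of paths that do. ∎

## 3. Uniqueness for the weak backward equation

Call a regular process $G$ a *solution* if, for every test $H$ and every $s\in[0,\tau]$,
$$\mathbb E[H_\tau G_\tau]-\mathbb E[H_sG_s]=\mathbb E\int_{(s,\tau]}G_u\,dH_u .\tag{3}$$

**Proposition 8.** *Two solutions that agree a.s. at time $\tau$ agree a.s. at each time.*

*Proof.* Their difference $W$ is a solution with $W_\tau=0$. We show that the càdlàg function $\psi(u)=\mathbb EW_u^+$ is nondecreasing. Then $\psi=0$, and the same argument applies to $-W$. The Baire category argument below is in the style of the classical monotonicity theorems of Denjoy's integration theory.

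*Step 1: approximating $1\{W>0\}$ by tests.* For $k\ge1$ choose a test $\tilde H$ with $|\tilde H-W|<1/(2k)$, and put $H^k=1\{\tilde H>1/(2k)\}$. This test equals $0$ where $W\le0$ and $1$ where $W\ge1/k$. Define
$$v_k(u)=\mathbb E[H^k_uW_u],\qquad \mu_k(B)=\mathbb E\int_BW\,dH^k,\qquad Z_k=\{u:\mathbb P(0<W_u<1/k)=0\}.$$
Then $\mu_k$ is a finite signed measure, and (3) gives $v_k(t)-v_k(s)=\mu_k((s,t])$. The following properties hold.

1. We have $0\le\psi-v_k\le1/k$, and $\psi=v_k$ on $Z_k$.
2. The Borel sets $Z_k$ cover $[0,\tau]$, because each $W_u$ takes finitely many values.
3. Each $Z_k$ is closed under decreasing limits, by right continuity and Fatou's lemma.
4. The restriction of $\mu_k$ to $Z_k$ is nonnegative. Indeed, by Lemma 4, a.s. $H^k_u=1\{W_u>0\}$ for all $u\in Z_k$, and this implies $W_u\Delta H^k_u\ge0$.

The identity $v_k(u)-v_k(u-)=\mu_k(\{u\})$ gives $v_k(u-)=\mathbb E[H^k_{u-}W_u]\le\psi(u)$. Letting $k\to\infty$, we obtain
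$$\psi(u-)\le\psi(u).\tag{4}$$

*Step 2: localization.* Let $\Sigma$ be the set of points of $(0,\tau)$ having no neighbourhood on which $\psi$ is nondecreasing. It is relatively closed. By right continuity and (4), for $\alpha\le\beta$,
$$(\alpha,\beta)\cap\Sigma=\emptyset\ \Longrightarrow\ \psi(\alpha)\le\psi(\beta).\tag{5}$$
So it suffices to show that $\Sigma$ is empty.

Suppose not. By property 2 and Baire's theorem, there are $k$ and an open interval $O\subseteq(0,\tau)$ with $\emptyset\ne\Sigma\cap O\subseteq\overline{Z_k}$. Drop the index $k$. An open subinterval of $O$ that misses $Z$ also misses $\Sigma$, so (5) applies to it.

*Step 3: monotonicity on $Z\cap O$.* Let $s<t$ belong to $Z\cap O$. Let $A$ be a connected component of $(s,t)\setminus Z$, with endpoints $\alpha,\beta$. Property 3 implies $\alpha<\beta$ and $\beta\in Z$. In particular there are countably many components.

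If $\alpha\notin A$, then $\alpha\in Z$, and $\mu(A\cup\{\beta\})=\psi(\beta)-\psi(\alpha)$. If $\alpha\in A$, then $\alpha$ is an increasing limit of points of $Z$, and $\mu(A\cup\{\beta\})=\psi(\beta)-\psi(\alpha-)$. In both cases $\mu(A\cup\{\beta\})\ge0$, by (4) and (5).

The sets $A\cup\{\beta\}$ are disjoint, and the rest of $(s,t]$ lies in $Z$. By property 4,
$$\psi(t)-\psi(s)=\mu((s,t])\ge0.$$

*Step 4: monotonicity on $O$.* Let $s<t$ be in $O$. If $(s,t)$ misses $Z$, then $\psi(s)\le\psi(t)$ by (5). Otherwise let $s'$ and $t'$ be the infimum and supremum of $Z\cap(s,t)$. Then $s'\in Z$, so Step 3 and (4) give $\psi(s')\le\psi(t')$. By (5), $\psi(s)\le\psi(s')$ and $\psi(t')\le\psi(t)$.

Thus $\psi$ is nondecreasing on $O$, which contradicts $\Sigma\cap O\ne\emptyset$. ∎

## 4. Proof of Theorem 1

It suffices to treat $a=0$, $b=\tau$. If $b=t-$, freeze $U$ at the value $U_{t-}$ from time $t$ on. If $a=s$, shift time. If $a=s-$, replace $U$ on $[0,s)$ by the constant $U_{s-}$ and extend the partitions back to $0$, which adds only identity factors.

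Fix $f:[d]\to[0,1]$ and partitions $\pi_n$ with $|\pi_n|\to0$. Let $\lceil u\rceil$ be the first cut of $\pi_n$ that is at least $u$. For each path and each $u$, we have $U_{\lceil u\rceil}=U_u$ for all large $n$. When $\lceil u\rceil=c_i$, put
$$g^n_u=P(c_i,c_{i+1})\cdots P(c_{m-1},c_m)f,\qquad G^n_u=g^n_u(U_{\lceil u\rceil}).$$
Then
$$G^n_{c_{i-1}}=\mathbb E[G^n_{c_i}\mid U_{c_{i-1}}].\tag{6}$$

*Step 1: compactness.* Consider the Markov chain with initial law $p(0)$ and transition matrices $P(c_{i-1},c_i)$. Its consecutive pairs have the same laws as $(U_{c_{i-1}},U_{c_i})$. Corollary 6 therefore gives functions $h^{n,L}_u$, with values in $\{0,1/L,\dots,1\}$ and within $1/L$ of $g^n_u$, such that $u\mapsto h^{n,L}_u(U_{\lceil u\rceil})$ has expected variation at most $K_d(1/L)$.

Pass to a subsequence along which $g^n$ and all $h^{n,L}$ converge pointwise on $\mathcal D\times[d]$. The variation bound passes to the limit on each finite subset of $\mathcal D$. So the limit $\tilde g$ of $g^n$ satisfies the hypothesis of Lemma 7. Let $G=g(U)$ be its regularization, and note that $g_\tau=f$.

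*Step 2: convergence at every time.* Let $H$ be a test with $|H-G|\le\varepsilon$. By (6) and Jensen's inequality,
$$\mathbb E|G^n_{c_{i-1}}-H_{c_{i-1}}|\le\mathbb E|G^n_{c_i}-H_{c_i}|+\mathbb E|H_{c_i}-H_{c_{i-1}}|.$$
For $u<r$ with $r\in\mathcal D$, iterate this from $\lceil u\rceil$ to $\lceil r\rceil$ and let $n\to\infty$. This gives
$$\limsup_n\mathbb E|g^n_u(U_u)-H_u|\le\mathbb E|\tilde g_r(U_r)-H_r|+\mathbb E\operatorname{Var}(H;(u,r]).$$
As $r\downarrow u$, the right side tends to $\mathbb E|G_u-H_u|\le\varepsilon$. Hence $g^n_u(j)\to g_u(j)$ whenever $p_j(u)>0$; the case $u=\tau$ is trivial. By Lemma 4, almost surely $G^n_u\to G_u$ for all $u$.

*Step 3: the limit is a solution.* For any test $H$, summation by parts and (6) give
$$\mathbb E[H_\tau G^n_\tau]-\mathbb E[H_{\lceil s\rceil}G^n_s]=\mathbb E\int1\{\lceil s\rceil<u\le\tau\}\,G^n_u\,dH_u .$$
Dominated convergence yields (3).

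*Step 4: conclusion.* By Proposition 8, the values $g_u(j)$ with $p_j(u)>0$ do not depend on the partitions or on the subsequence. Hence $e_jP^\pi f$ converges as $|\pi|\to0$ whenever $p_j(0)>0$. Since $f$ is arbitrary, the limit in Theorem 1 exists.

For a partition $\pi$ of $(s,u]$ we have $p(s)P^\pi=p(u)$. This gives the first identity of the theorem. It also shows that, when $p_j(s)>0$, the vector $e_jP^\pi$ is supported on the states occupied at $u$. The second identity follows by using partitions that contain $u$. ∎

Using partitions that contain $u$, the proof also shows that
$$G_u=e_{U_u}\Pi(u,\tau)f\quad\text{is indistinguishable from a solution with }G_\tau=f(U_\tau).\tag{7}$$
In particular this process is a.s. càdlàg.

## 5. Proof of Theorem 2

### 5.1 The forward equation and part (a)

Fix $s$ and a row vector $v$ with $0\le v\le p(s)$. Put $q(u)=v\Pi(s,u)$, so that $0\le q(u)\le p(u)$. Let $F=\sum_{j\ne k}F_{jk}$. For $0\le w\le p(r)$ and $r<u$,
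$$wP(r,u)-w=\mathbb E\Big[\frac{w_{U_r}}{p_{U_r}(r)}\,(e_{U_u}-e_{U_r})\Big],\tag{8}$$
and this vector has norm at most $2F((r,u])$.

Take nested partitions of $(s,t]$ by times $t_i$, with mesh tending to zero. Put $q^n(t_i)=vP(t_0,t_1)\cdots P(t_{i-1},t_i)$. By Theorem 1, $q^n\to q$ at every partition point. By (8), the increments of $q^n$ and of $q$ over $(r,u]$ have norm at most $2F((r,u])$. Hence $q$ is càdlàg and of bounded variation. Moreover $q^n(u_n)\to q(u-)$, where $u_n$ is the last partition point strictly before $u$.

Summing (8) over the partition gives
$$q^n(t)-v=\mathbb E\sum_{u\in(s,t]}\frac{q^n_{U_{u_n}}(u_n)}{p_{U_{u_n}}(u_n)}\,(e_{U_u}-e_{U_{u-}}).$$
The ratios lie in $[0,1]$ and the number of jumps is integrable. Lemma 4 and dominated convergence give
$$q(t)=v+\sum_{j\ne k}(e_k-e_j)\int_{(s,t]}q_j(u-)\,\Lambda_{jk}(du).$$

Let $\Gamma$ be a finite hazard matrix as in Section 1.3. Apply the product rule to $u\mapsto q(u)P^\Gamma(u,t)$ and use the backward equation. This gives the Duhamel formula
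$$vP^\Gamma(s,t)-q(t)=\sum_{j\ne k}\int_{(s,t]}q_j(u-)\,(e_k-e_j)P^\Gamma(u,t)\,(\Gamma_{jk}-\Lambda_{jk})(du).\tag{9}$$

Take $\Gamma=\Lambda^B$ and $v=p_i(s)e_i$, take norms, and sum over $i$. The corresponding functions $q$ sum to $p$, which proves the inequality in (a). For the stated choice of $B_j$ the bound tends to zero, because $F_{jk}$ is carried by $\{u:p_j(u-)>0\}$ by Lemma 4. If $\Lambda$ is finite, take $B_j=J$.

### 5.2 Part (b)

The next lemma uses the reverse supermartingale method of Stute and Wang [SW]. The resulting bound $\mathbb E\hat\Lambda\le\Lambda^c$ is also used in [M].

**Lemma 9.** *If $\varphi\ge0$ is Borel and $\int\varphi\,d\Lambda^c_{jk}<\infty$, then $\Theta_n:=\int\varphi\,d\hat\Lambda_{jk}\to\int\varphi\,d\Lambda^c_{jk}$ a.s.*

*Proof.* Write $\bar y(u)=\mathbb Ey_j(u)$. By Lemma 4, observed transitions out of $j$ a.s. occur only where $\bar y>0$. Condition on one individual. At each of its transition times $u$, the number of other individuals at risk is binomial with parameters $n-1$ and $\bar y(u)$. Therefore
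$$\mathbb E\Theta_n=\int\varphi\,\big(1-(1-\bar y)^n\big)\,d\Lambda^c_{jk}\ \uparrow\ \int\varphi\,d\Lambda^c_{jk}.$$

Consider a time with $Y\ge1$ individuals at risk in $j$ and $D$ transitions to $k$. The average of the $n$ leave-one-out values of $D/Y$ equals $D/Y$ if $Y\ge2$, and equals $(n-1)D/n$ if $Y=1$. Hence $\mathbb E[\Theta_{n-1}\mid\mathcal G_n]\le\Theta_n$, where $\mathcal G_n$ is the $\sigma$-field of events invariant under permutations of the first $n$ individuals.

So $\Theta_n$ is a reverse supermartingale with bounded expectations, and it converges a.s. and in $L^1$. Its limit is constant by the Hewitt–Savage law, and therefore equals $\lim\mathbb E\Theta_n$. ∎

Apply (9) with $\Gamma=\hat\Lambda$, and fix $j\ne k$. On $J\cap(s,\infty)$ put
$$\nu_n(du)=q_j(u-)\hat\Lambda_{jk}(du),\qquad \nu(du)=q_j(u-)\Lambda_{jk}(du)\le F_{jk}(du).$$
By Lemma 9, $\nu_n(B)\to\nu(B)$ a.s. for each Borel set $B$. The usual Glivenko–Cantelli argument makes this convergence uniform over intervals.

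By Lemma 4, $p_j(u-)>0$ and $p_k(u)>0$ for $F_{jk}$-almost every $u$. Unless such a point is one of the countably many discontinuities of $p$, rows $j$ and $k$ of $\Lambda$ are finite on a neighbourhood of it. Given $\varepsilon>0$, we can therefore choose finitely many disjoint intervals $A_l$ such that

* the complement of their union has $\nu$-measure less than $\varepsilon$;
* each $A_l$ is a singleton, or rows $j$ and $k$ of $\Lambda$ are finite on it.

By the backward equation and Lemma 9, the function
$$u\mapsto1\{u\le t\}(e_k-e_j)\hat P(u,t)$$
a.s. has variation on each $A_l$ bounded uniformly in $n$ and $t$. Its norm is at most $2$. Integration by parts shows that its integral over $A_l$ against $\nu_n-\nu$ tends to zero uniformly in $t$. The complement of the intervals contributes at most $4\varepsilon$ in the limit, also uniformly in $t$.

Thus $\sup_t\|v\hat P(s,t)-v\Pi(s,t)\|\to0$ a.s. Taking $v=p_j(s)e_j$ gives the first assertion. The second follows from
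$$\|\hat p(t)-p(t)\|\le\|\hat p(0)-p(0)\|+\|p(0)\hat P(0,t)-p(0)\Pi(0,t)\|.\qquad∎$$

## 6. Proof of Theorem 3

### 6.1 Convergence of the matrix

Fix $f:[d]\to[0,1]$. In this subsection put $g^n_u=\hat P(u,\tau)f$ and $G^n_u=g^n_u(U_u)$. For a $[0,1]$-valued regular process $G=g(U)$, consider the property
$$g^n_{u_n}(j)\to g_u(j)\quad\text{whenever }p_j(u)>0,\ \ u\le u_n\le\tau,\ \ u_n\to u.\tag{10}$$

**Lemma 10.** *Suppose (10) holds for a given outcome. Let $\mu_n,\mu$ be finite measures on $[0,\tau]$ with $\mu_n(A)\to\mu(A)$ for every interval $A$, and with $\mu\{p_j=0\}=0$. Then*
$$\int|g^n_u(j)-g_u(j)|\,\mu_n(du)\to0.$$
*The same holds along subsequences.*

*Proof.* Fix $\varepsilon>0$. By (10) and right continuity of $g_\cdot(j)$, each $u$ with $p_j(u)>0$ has an interval $[u,u+\delta)\cap[0,\tau]$ on which $|g^n(j)-g(j)|\le\varepsilon$ for all large $n$. Countably many of these intervals cover $\{p_j>0\}$, since the Sorgenfrey line is hereditarily Lindelöf. Finitely many cover all but $\varepsilon$ of the mass of $\mu$. The limit superior of the integral is therefore at most $\varepsilon\mu([0,\tau])+\varepsilon$. ∎

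**Proposition 11.** *Let $G$ be the solution with terminal function $f$ constructed in Section 4. Then (10) holds almost surely.*

*Proof.* Write $\mathbb E_n$ for the average over the $n$ individuals, and put $R_u=1\{C>u\}$ and $\rho(u)=\mathbb P(C>u)$. The relation $g^n_{u-}=(I+\Delta\hat\Lambda(u))g^n_u$ implies that, for every function $\chi$ on $[d]$,
$$\mathbb E_n\big[R_{u-}\,\chi(U_{u-})\,(G^n_u-G^n_{u-})\big]=0.\tag{11}$$

*Step 1: a criterion for (10).* Let $G'=g'(U)$ be any $[0,1]$-valued regular process with $g'_\tau=f$. We claim that the following holds outside a null set depending only on $G'$.

> Suppose $g^n\to\tilde g$ on $\mathcal D\times[d]$ along a subsequence. Suppose also that $\tilde g_r(U_r)\to G'_u$ a.s. as $\mathcal D\ni r\downarrow u$, for each $u<\tau$. Then (10) holds for $g'$ along that subsequence.

Choose $[0,1]$-valued tests $H=H^L$ with $|H-G'|\le1/L$. The function $a_n(u)=\mathbb E_n[R_u|G^n_u-H_u|]$ is a step function. By (11) and Jensen's inequality,
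$$a_n(u-)\le\mathbb E_n[R_{u-}|G^n_u-H_{u-}|]\le a_n(u)+\mathbb E_n|\Delta H_u|+\mathbb E_n|\Delta R_u|.$$
Hence, for $u\le u_n<r$,
$$a_n(u_n)\le a_n(r)+\mathbb E_n\big[\operatorname{Var}(H;(u,r])+1\{u<C\le r\}\big].$$

Discard the null set on which Ranga Rao's law fails for one of the processes $R_u1\{U_u=j\}$ or $\operatorname{Var}(H^L;(0,u])$. For $r\in\mathcal D$ with $r>u$, we then obtain
$$\begin{aligned}\limsup_n\ \rho(u)\sum_jp_j(u)|g^n_{u_n}(j)-h_u(j)|\le{}&\rho(r)\sum_jp_j(r)|\tilde g_r(j)-h_r(j)|\\&+\mathbb E\operatorname{Var}(H;(u,r])+\mathbb P(u<C\le r).\end{aligned}$$
As $r\downarrow u$, the right side tends to $\rho(u)\mathbb E|G'_u-H_u|\le\rho(u)/L$. Since $\rho(u)\ge S(\tau)>0$ for $u<\tau$, and $L$ is arbitrary, the claim follows. The case $u=\tau$ is trivial.

*Step 2: cluster points can be regularized.* Let $\mathcal L$ be the set of cluster points of $(g^n)$ in the compact metrizable space $[0,1]^{\mathcal D\times[d]}$. It is determined by which members of a countable base are visited infinitely often. By the Hewitt–Savage law it is a.s. equal to a deterministic set, which we again call $\mathcal L$. Fix $\tilde g\in\mathcal L$.

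Apply Corollary 6 to the Markov chain with initial law $\hat p(0)$ and transition matrices $I+\Delta\hat\Lambda(u)$ at the observed transition times $u\le\tau$. The risk vector $Y(u)=(Y_j(u))_j$ satisfies
$$n^{-1}Y(u)\,(I+\Delta\hat\Lambda(u))=\mathbb E_n[R_{u-}e_{U_u}].\tag{12}$$
By induction over these times, $\hat p(u-)\ge Y(u)/n$. So the probability that the chain occupies $j$ before the step at $u$ and $k$ after it is at least $\mathbb E_n1\{C\ge\tau,U_{u-}=j,U_u=k\}$.

Extend the functions of Corollary 6 to be constant between observed transition times, and call them $h^{n,L}_u$. They satisfy
$$\mathbb E_n\big[1\{C\ge\tau\}\operatorname{Var}(h^{n,L}(U);(0,\tau])\big]\le K_d(1/L).$$

Choose an outcome for which $\tilde g$ is a cluster point and the strong law holds for all events $\{C\ge\tau,U_r=j,U_{r'}=k\}$ with $r,r'\in\mathcal D$. Pass to a subsequence along which $g^n\to\tilde g$ and every $h^{n,L}$ converges on $\mathcal D\times[d]$. By independence of $C$ and $U$, the limits satisfy the hypothesis of Lemma 7, with bound $K_d(1/L)/S(\tau)$. Thus $\tilde g$ has a regularization $G'=g'(U)$, where $g'$ is deterministic.

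*Step 3: $G'$ is a solution.* Fix a test $H$ and $s<\tau$. The product rule and (11) give
$$\mathbb E_n[R_\tau H_\tau G^n_\tau]-\mathbb E_n[R_sH_sG^n_s]=\mathbb E_n\int_{(s,\tau]}G^n\,d(RH).$$
Almost surely $g^n\to\tilde g$ along some subsequence, and by Step 1, (10) holds for $g'$ along it. The measures
$$A\mapsto\mathbb E_n\int_A1\{U_u=j\}\,|d(RH)_u|$$
a.s. converge on all intervals, by Ranga Rao's law. Their limit does not charge $\{p_j=0\}$, by Lemma 4. So (10) and Lemma 10 allow us to replace $G^n$ by $G'$ with an error tending to zero. The strong law then replaces $\mathbb E_n$ by $\mathbb E$.

Put $v(u)=\mathbb E[H_uG'_u]$ and $\mu(A)=\mathbb E\int_AG'\,dH$. Using $d(RH)=R_-\,dH+H\,dR$ and independence, we have obtained
$$\rho(\tau)v(\tau)-\rho(s)v(s)=\int_{(s,\tau]}\rho(u-)\,\mu(du)+\int_{(s,\tau]}v\,d\rho.$$
By the product rule, the same identity holds with $v$ replaced by $\tilde v(u)=v(\tau)-\mu((u,\tau])$. The bounded function $z=v-\tilde v$ therefore satisfies $z(\tau)=0$ and
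$$\rho(s)z(s)=\mathbb E[z(C);\,s<C<\tau]\qquad(s<\tau).$$
This gives $\sup|z|\le(1-S(\tau))\sup|z|$, so $z=0$. That is (3) for $G'$.

*Step 4: conclusion.* By Proposition 8, $G'_u=G_u$ a.s. for each $u$. Hence every $\tilde g\in\mathcal L$ satisfies the hypothesis of Step 1 for the single process $G$. Outside one null set, every subsequence therefore has a further subsequence satisfying (10) for $G$. So (10) holds for the whole sequence. ∎

Together with (7), this proves the matrix assertion of Theorem 3(b).

### 6.2 The finite-sample bound and uniform consistency

Condition on the censoring times and relabel so that $C_1\ge\dots\ge C_n$. The paths, now written $U_i(\cdot)$, remain i.i.d. Put $C_{n+1}=0$ and
$$\eta_i(u)=e_{U_i(u)}-p(u),\qquad \bar\eta_k=\frac1k\sum_{i\le k}\eta_i,\qquad \bar p_k=p+\bar\eta_k .$$

On $(C_{k+1},C_k]$ exactly the first $k$ individuals are observed. By (12),
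$$\bar p_k(C_{k+1})\hat P(C_{k+1},u)=\bar p_k(u)\qquad(C_{k+1}\le u\le C_k).$$
Also $\bar p_k-\bar p_{k-1}=(\eta_k-\bar\eta_{k-1})/k$. Telescoping gives, for $m=m(t)\ge1$,
$$\hat p(t)-p(t)=\bar\eta_m(t)+\sum_{k=m+1}^n\frac1k\,\eta_k(C_k)\hat P(C_k,t)-\sum_{k=m+1}^n\frac1k\,\bar\eta_{k-1}(C_k)\hat P(C_k,t).\tag{13}$$
This is a variant of Mao's finite-sample identity [M].

The matrix $\hat P(C_k,t)$ depends only on individuals censored after $C_k$, and hence only on $U_1,\dots,U_{k-1}$. So the first two terms of (13) together form a sum of martingale differences in the index of the individual. Each difference is a conditionally centred random probability vector times $1/m$ or $1/k$. The Euclidean second moment of the sum is therefore at most
$$\frac1m+\sum_{k>m}\frac1{k^2}\le\frac2m .$$
Its root mean square in $\|\cdot\|$ is thus at most $\sqrt{2d/m}$.

By contraction and Minkowski's inequality, the root mean square of the third term in $\|\cdot\|$ is at most
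$$\sum_{k>m}\frac1k\sqrt{\frac d{k-1}}\le\sqrt d\sum_{k>m}\Big(\frac2{\sqrt{k-1}}-\frac2{\sqrt k}\Big)\le2\sqrt{\frac dm}.$$
Since $(2+\sqrt2)^2<12$, this proves (a).

For uniform consistency let $A_n=\{m(\tau)\ge nS(\tau)/2\}$. Almost surely $A_n$ holds for all large $n$. For $m(\tau)\le l<n$ put
$$D_l=\sum_{k=l+1}^n k^{-1}(\eta_k-\bar\eta_{k-1})(C_k)\,\hat P(C_k,C_{l+1}).$$
If $m(t)=l<n$, then (13) gives $\hat p(t)-\bar p_l(t)=D_l\hat P(C_{l+1},t)$. If $m(t)=n$, the difference is zero. Hence
$$\sup_{t\le\tau}\|\hat p(t)-\bar p_{m(t)}(t)\|\le\max_l\|D_l\|.$$

Apply the Azuma–Hoeffding inequality to each coordinate of the martingale part of each $D_l$, and to each coordinate of each $\bar\eta_{k-1}(C_k)$. On $A_n$ we have $\sum_{k=l+1}^n1/k\le2/S(\tau)$. A union bound gives
$$\mathbb P\big(A_n,\ \max_l\|D_l\|>x\big)\le4dn\,e^{-cnx^2},$$
with $c>0$ depending only on $d$ and $S(\tau)$. By Borel–Cantelli, $\max_l\|D_l\|\to0$ a.s.

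Finally, $\bar p_{m(t)}(t)\to p(t)$ uniformly on $[0,\tau]$, a.s. This follows from Ranga Rao's law, because
$$1\{C\ge t\}e_{U_t}=e_{U_{t\wedge C}}-1\{C<t\}e_{U_C}$$
is the difference of a càdlàg process and the left-limit process of another. This completes (b).

### 6.3 Asymptotic normality

Take $t=\tau$ and $m=m(\tau)$ in (13). For $m<k\le n$ put
$$\Delta_k=\hat P(C_k,\tau)-\Pi(C_k,\tau),\qquad \delta_k=\sum_jp_j(C_k)\|e_j\Delta_k\|^2\le4 .$$
Apply Proposition 11 and Lemma 10, with $\mu_n$ equal to $p_j(u)$ times the empirical law of $C$ on $[0,\tau)$. This gives $n^{-1}\sum_{k>m}\delta_k\to0$ a.s., and hence $\mathbb E\sum_{k>m}\delta_k=o(n)$.

We first replace $\hat P$ by $\Pi$ in (13). Martingale orthogonality gives
$$\mathbb E\Big[1_{A_n}\Big|\sum_{k>m}k^{-1}\eta_k(C_k)\Delta_k\Big|_2^2\Big]\le\mathbb E\Big[1_{A_n}m^{-2}\sum_{k>m}\delta_k\Big]=o(1/n).$$
For the other sum, put
$$\chi_k^2=\sum_{j:\,p_j(C_k)>0}\bar\eta_{k-1,j}(C_k)^2/p_j(C_k).$$
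The omitted coordinates of $\bar\eta_{k-1}(C_k)$ vanish a.s., so $\|\bar\eta_{k-1}(C_k)\Delta_k\|\le\chi_k\delta_k^{1/2}$. Given the censoring times, $\chi_k^2$ has mean at most $d/m$. By Cauchy–Schwarz,
$$\mathbb E\Big[1_{A_n}\sum_{k>m}k^{-1}\chi_k\delta_k^{1/2}\Big]\le\big(\mathbb E[1_{A_n}d/m^2]\big)^{1/2}\Big(\mathbb E\sum_{k>m}\delta_k\Big)^{1/2}=o(n^{-1/2}).$$

Now $\eta_i(u)\Pi(u,\tau)=\zeta_i(u)$. Put $\bar\zeta_k=k^{-1}\sum_{i\le k}\zeta_i$ and group tied censoring times. We obtain
$$\hat p(\tau)-p(\tau)=\bar\zeta_m(\tau)+\sum_{u<\tau}\big[\bar\zeta_{m(u)}(u)-\bar\zeta_{m(u+)}(u)\big]+o_{\mathbb P}(n^{-1/2}).$$
Collecting the coefficient of each $\zeta_i(u)$ shows that the main term equals $n^{-1}\sum_i\hat\phi_i$. Here $\hat\phi_i$ is defined by (2), with $S$ replaced by $\hat S=m(\cdot)/n$ and $\lambda$ by the corresponding measure $\hat\lambda$.

Return to the original labels. Theorem 1 gives $\mathbb E\zeta(u)=0$ for each $u$. So $\phi$ is centred, and it is bounded because $S(\tau)>0$. Likewise, given the censoring times, the vectors $\hat\phi_i-\phi_i$ are independent and centred. Hence
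$$\mathbb E\Big[1_{A_n}\Big|n^{-1/2}\sum_i(\hat\phi_i-\phi_i)\Big|_2^2\Big]=\mathbb E\big[1_{A_n}|\hat\phi_1-\phi_1|_2^2\big].$$

Almost surely $\hat S\to S$ uniformly, and $\hat\lambda\to\lambda$ uniformly over intervals. By (7), $\zeta_1$ is càdlàg, and so is a uniform limit of step functions. Therefore $\hat\phi_1\to\phi_1$ a.s. Both vectors are uniformly bounded on $A_n$, so the last expectation tends to zero. This proves (c). ∎

## 7. Sharpness

**Example 1: unoccupied rows and the additive transform.** Let $t_n=2^{-n}$. An individual has type $n\ge1$ with probability $a_n$ proportional to $2^{-n^2}$. Type $n$ is in state 1 before $t_{n+2}$, in state 2 on $[t_{n+2},t_n)$, and in state 3 afterwards. The hazards are finite, since
$$\Lambda_{12}((0,1])\le\frac1{a_1},\qquad \Lambda_{23}((0,1])=1+\sum_{n\ge2}\frac{a_n}{a_n+a_{n-1}}.$$
However, $P_{23}(t_{n+1},t_{n-1})=1$ for every $n\ge2$. So $P-I$ has unbounded variation and no additive transform on $(0,t_2]$.

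Every partition of $(0,t_2]$ has a refinement whose first positive cuts are $t_{n+1}$ and $t_{n-1}$ for some $n$. For this refinement $(P^\pi)_{22}=0$. It also has a refinement whose first positive cut is $t_{n+1}$ and which contains $t_n,\dots,t_2$. For that one,
$$(P^\pi)_{22}\ge\prod_{k\ge2}\frac{a_{k-1}}{a_{k-1}+a_k}>0.$$
So row 2, which is unoccupied at time 0, has no limit.

**Example 2: countably many states.** An individual has type $n\ge1$ with probability $2^{-n}$. Put $L=L_n=2^{n+4}$. Type $n$ has a position $x$, initially uniform on $\mathbb Z/4L\mathbb Z$. The position advances by one at each of $2^{n+1}L$ fixed times, called ticks, in the window $(1-2^{1-n},1-2^{-n})$. Otherwise it does not move.

Let $|x|$ be the distance from $x$ to $0$, and define the height $h=\min\{L,(|x|-L/2)^+\}$. The state is $A$ if $h=0$, $B$ if $h=L$, and $(n,h)$ otherwise. Every path has finitely many jumps. The law $p$ is constant in time, with $1/4<p_A=p_B<1/2$. Let $\varphi=h/L$, which is a function of the state, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(p)$.

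A one-tick matrix $Q$ in window $n$ is self-adjoint. We have $Q\varphi=\varphi$ off $\{A,B\}$, and
$$\|Q\varphi-\varphi\|_{L^1(p)}=2^{-n}/(2L_n^2).$$
Let $M$ be the product of all one-tick matrices in windows $1,\dots,N$. By contraction,
$$\|M^*\varphi-\varphi\|_{L^1(p)}\le\sum_n1/L_n=1/16.$$

Each window consists of complete rotations. So every partition of $(0,1]$ has a refinement with product $M$, for some $N\ge1$: separate all ticks in the first $N$ windows and put no cut in later windows.

Refine further by cutting each window $n$ with $N<n\le N'$ after every $2L_n$ ticks. Each of the $2^n$ resulting factors exchanges $A$ and $B$ with a probability $\theta_n\in[2^{-n-1},1/2]$. It also reflects the states $(n,h)$, and these reflections cancel in pairs. Since $(1-2\theta_n)^{2^n}\le e^{-1}$, the new products applied to $\varphi$ converge to $M\varphi'$ as $N'\to\infty$. Here $\varphi'=1/2$ on $\{A,B\}$ and $\varphi'=\varphi$ elsewhere. But
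$$\langle\varphi,M(\varphi-\varphi')\rangle\ge\langle\varphi,\varphi-\varphi'\rangle-\frac1{32}=\frac{p_B}2-\frac1{32}\ge\frac3{32}.$$
So $\langle\varphi,P^\pi\varphi\rangle$ has no limit over refinements. The marginals are fixed, so entrywise convergence of $P^\pi$ would imply such a limit. Hence Theorem 1 fails for this process.

**Example 3: the first moment in Theorem 2(b).** Let $d=2$, $J=[0,1]$ and $U_0=1$. With probability $1/2$ an individual is fully observed, and switches state at the points of a Poisson process whose random rate is finite but has infinite mean. Otherwise the individual stays in state 1 until time $1/2$ and is censored then.

In one model the censored individuals remain in state 1. In a second model they move to state 2 at a uniform time in $(1/2,1)$. In both models, each off-diagonal entry of $\Lambda$ and of $\Lambda^c$ is zero on Lebesgue-null sets and infinite on all other Borel sets. Thus $\Lambda^c=\Lambda$. The data have the same law in the two models, while the values of $p_2(1)$ differ by $1/2$. No estimator is consistent in both.
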